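\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\V}{\mathcal V}
\newcommand{\cv}{^{\smallsmile}}
\newcommand{\rel}[1]{\mathrel{#1}}

\begin{document}

\title[The J\'onsson distributivity spectrum via paths]
{A short proof of Lipparini's theorem on the J\'onsson distributivity spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipparini proved that, in a variety, the congruence identity
$\alpha(\beta\circ_{m+1}\gamma)\subseteq\alpha\beta\circ_{k+1}\alpha\gamma$
is equivalent to an identity for tolerances and reflexive admissible relations.
He deduced that the J\'onsson distributivity function satisfies
$J(m\ell)\le \ell J(m)$. His proof computes with $(m+2)$-ary terms.
We obtain the relation identity by applying the congruence identity once,
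to an algebra of paths. This needs no terms and no free algebras.
\end{abstract}

\maketitle

\section{The theorem}

Juxtaposition of relations denotes intersection and binds more tightly than
composition. We write $R\cv$ for the converse of $R$, and $R\circ_n S$ for
$R\circ S\circ R\circ\cdots$ with $n$ factors. A binary relation on an algebra
$\mathbf A$ is \emph{admissible} if it is a subuniverse of $\mathbf A^2$.
A \emph{tolerance} is a reflexive, symmetric, admissible relation.

For a congruence distributive variety $\V$ and $m\ge1$, let $J_\V(m)$ be the
least $k$ such that $\V$ satisfies the congruence identity
\begin{equation}\tag{$\mathrm D_{m,k}$}
\alpha(\beta\circ_{m+1}\gamma)\subseteq\alpha\beta\circ_{k+1}\alpha\gamma .
\end{equation}
The main result of \cite{L} (Theorem 2.1 and Corollary 2.2 there) is the following.

\begin{theorem}[Lipparini]\label{main}
For every variety $\V$ and all $m,k\ge1$, the following are equivalent.
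\begin{itemize}
\item[(A)] $\V$ satisfies $(\mathrm D_{m,k})$.
\item[(A$'$)] The free algebra of $\V$ on $m+2$ generators satisfies
$(\mathrm D_{m,k})$.
\item[(B)] There are terms $t_0,\dots,t_{k+1}$ in $x_0,\dots,x_{m+1}$ such that
$\V$ satisfies $t_0=x_0$, $t_{k+1}=x_{m+1}$, and
\begin{align*}
t_i(x_0,x_1,\dots,x_m,x_0)&=x_0 &&(\text{all } i),\\
t_i(x_0,x_0,x_2,x_2,\dots)&=t_{i+1}(x_0,x_0,x_2,x_2,\dots)
 &&(\text{even } i\le k),\\
t_i(x_0,x_1,x_1,x_3,x_3,\dots)&=t_{i+1}(x_0,x_1,x_1,x_3,x_3,\dots)
 &&(\text{odd } i\le k).
\end{align*}
\item[(C)] For every $\ell\ge1$, every $\mathbf A\in\V$, every tolerance $\alpha$
of $\mathbf A$ and all reflexive admissible relations $S_0,\dots,S_\ell$ on
$\mathbf A$,
\[
\alpha(R\circ_m R\cv)\subseteq\Theta\circ_k\Theta\cv ,
\]
where $R=S_0\circ\dots\circ S_\ell$ and
$\Theta=\alpha S_0\circ\dots\circ\alpha S_\ell$.
\item[(C$'$)] Condition {\rm(C)} holds for $\ell=1$.
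\end{itemize}
\end{theorem}

\begin{corollary}[Lipparini]\label{cor}
If $J_\V(m)=k$, then $J_\V(m\ell)\le k\ell$ for all $\ell\ge1$.
\end{corollary}

\subsection*{Previous proofs}
The case $m=1$ of the corollary essentially goes back to J\'onsson \cite{J}.
The equivalence of (A), (A$'$) and (B) is a routine instance of the
Pixley--Wille algorithm \cite{P,W}. Both (C$'$)$\Rightarrow$(A) and the passage
from (C) to the corollary are substitutions. So the content of the theorem is
(A)$\Rightarrow$(C).

The only earlier proof of the full implication that I know is Lipparini's, which
goes through (B). He substitutes a doubly indexed family of witnesses into the
terms $t_i$, with formulas that depend on the parities of $m$ and $i$, and checks
the required relations between the resulting elements. For tolerances he nests
each term inside itself, extending an idea of Cz\'edli and Horv\'ath \cite{CH}.
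Later term computations \cite{L2} improve the numerical bound in special cases,
notably for $4$-distributive varieties.

Hoefnagel and Rodelo \cite{HR} showed without terms, in any regular category,
that $(\mathrm D_{1,k})$ implies
\[
\alpha(S\circ T)\subseteq
(\alpha S\cv\circ\alpha S)\circ_{k+1}(\alpha T\circ\alpha T\cv)
\]
for an equivalence relation $\alpha$ and reflexive relations $S,T$.
For varieties this is the case of (C) in which $m=\ell=1$ and $\alpha$ is a
congruence, with one extra factor at each end of the right-hand side.

\subsection*{What is new}
Section \ref{proof} proves (A)$\Rightarrow$(C) directly and in full.
The witnesses for $R$ form an algebra, and a zigzag of $n$ witnesses is the
same thing as an alternating chain of $n+1$ steps for two congruences of that
algebra. When $\alpha$ is a congruence, (C) therefore follows from a single
instance of (A). This case already gives the corollary. The tolerance case
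reduces to it, because every tolerance block is the image of a congruence class
of a subpower.

Section \ref{rest} supplies the routine implications, for which no novelty is
claimed. None of the cited results is used in the proofs.

\section{Proof that (A) implies (C)}\label{proof}

Assume (A). Let $S_0,\dots,S_\ell$ be reflexive admissible relations on
$\mathbf A\in\V$. A \emph{path} is a tuple of \emph{vertices}
$(v_0,\dots,v_{\ell+1})\in A^{\ell+2}$ with
\[
v_0\rel{S_0}v_1\rel{S_1}\cdots\rel{S_\ell}v_{\ell+1}.
\]
An \emph{$n$-zigzag from $a$ to $c$} is a walk from $a$ to $c$ that traverses
$n$ paths $p_1,\dots,p_n$ in turn: $p_1$ forwards, $p_2$ backwards, $p_3$
forwards, and so on. Such a zigzag exists exactly when $(a,c)\in R\circ_nR\cv$.

By admissibility, the paths form a subalgebra $\mathbf P$ of
$\mathbf A^{\ell+2}$, so $\mathbf P\in\V$. By reflexivity, $\mathbf P$ contains
every constant tuple $\bar a=(a,\dots,a)$. Let $\lambda$ and $\rho$ be the
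kernels of the first and last projections of $\mathbf P$. Thus $\lambda$ means
``same first vertex'' and $\rho$ means ``same last vertex''. Then
$p_1,\dots,p_n$ form an $n$-zigzag from $a$ to $c$ if and only if
\begin{equation}\tag{$*$}
\bar a\rel\lambda p_1\rel\rho p_2\rel\lambda\ \cdots\ p_n\rel\sigma\bar c ,
\end{equation}
where the $n+1$ steps alternate between $\lambda$ and $\rho$.
(The last step $\sigma$ is $\rho$ precisely when $p_n$ is traversed forwards.)

\begin{lemma}\label{class}
Let $B$ be a class of a congruence $\theta$ of $\mathbf A$, and let $a,c\in B$.
If there is an $m$-zigzag from $a$ to $c$, then there is a $k$-zigzag from $a$
to $c$ with all its vertices in $B$.
\end{lemma}

\begin{proof}
Let $\hat\theta$ be the congruence of $\mathbf P$ given by $\theta$ in every
coordinate. By $(*)$, and by $(\mathrm D_{m,k})$ in $\mathbf P$,
\[
(\bar a,\bar c)\in\hat\theta(\lambda\circ_{m+1}\rho)
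\subseteq\hat\theta\lambda\circ_{k+1}\hat\theta\rho .
\]
By $(*)$ again, the $k$ intermediate elements of the resulting chain form a
$k$-zigzag from $a$ to $c$. Each of them is $\hat\theta$-related to $\bar a$,
so all its vertices lie in $B$.
\end{proof}

A \emph{block} of a tolerance $\alpha$ is a maximal set $B$ with
$B\times B\subseteq\alpha$. By Zorn's lemma, any two $\alpha$-related elements
lie in a common block. The blocks of a congruence are its classes, so the next
lemma is needed only when $\alpha$ is not transitive.

\begin{lemma}\label{block}
Lemma \ref{class} also holds when $B$ is a block of a tolerance $\alpha$ of
$\mathbf A$.
\end{lemma}

\begin{proof}
Since $\alpha$ is admissible, the set
\[
E=\{(x,f)\in A\times A^B : x\rel\alpha f(u)\text{ for all }u\in B\}
\]
forms a subalgebra $\mathbf E$ of $\mathbf A\times\mathbf A^B$, so
$\mathbf E\in\V$. Let $\iota\colon B\to A$ be the inclusion. Since $B$ is a
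block, $(x,\iota)\in E$ if and only if $x\in B$. Hence $B\times\{\iota\}$ is a
class of a congruence of $\mathbf E$, namely the kernel of $(x,f)\mapsto f$.

Define reflexive admissible relations $S_j'$ on $\mathbf E$ by
$(x,f)\rel{S_j'}(y,g)\iff x\rel{S_j}y$. An $m$-zigzag from $a$ to $c$ lifts to
$\mathbf E$: replace its two ends by $(a,\iota)$ and $(c,\iota)$, and pair each
intermediate vertex $x$ with the constant function with value $x$.
Lemma \ref{class}, applied to $\mathbf E$ and the $S_j'$, gives a $k$-zigzag
from $(a,\iota)$ to $(c,\iota)$ inside $B\times\{\iota\}$. Its first coordinates
form the required zigzag.
\end{proof}

Now let $(a,c)\in\alpha(R\circ_mR\cv)$, and let $B$ be a block of $\alpha$
containing $a$ and $c$. By the lemmas there is a $k$-zigzag from $a$ to $c$
inside $B$. Any two of its vertices are $\alpha$-related, so
$(a,c)\in\Theta\circ_k\Theta\cv$. This proves (C). \qed

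\section{The routine implications and the corollary}\label{rest}

The implications (C)$\Rightarrow$(C$'$) and (A)$\Rightarrow$(A$'$) are trivial.

\subsection*{(C$'$)$\Rightarrow$(A), and Corollary \ref{cor}}
Let $\alpha,\beta,\gamma$ be congruences, and take $S_0,\dots,S_\ell$ to be
$\beta,\gamma,\beta,\dots$. At each of the $n-1$ junctions in $R\circ_nR\cv$,
two equal congruences meet and merge. This leaves
$n(\ell+1)-(n-1)=n\ell+1$ alternating factors. The same holds for $\Theta$, so
\[
R\circ_nR\cv=\beta\circ_{n\ell+1}\gamma,\qquad
\Theta\circ_n\Theta\cv=\alpha\beta\circ_{n\ell+1}\alpha\gamma .
\]
The inclusion in (C) thus becomes $(\mathrm D_{m\ell,k\ell})$. For $\ell=1$ this
proves (C$'$)$\Rightarrow$(A). For general $\ell$, together with
(A)$\Rightarrow$(C), it proves the corollary when $k\ge1$. If $k=0$, taking
$\alpha=\gamma=A\times A$ and $\beta$ the equality relation in
$(\mathrm D_{m,0})$ shows that $\V$ is trivial, so $J_\V$ is identically $0$.

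\subsection*{(A$'$)$\Rightarrow$(B)}
In the free algebra on $x_0,\dots,x_{m+1}$, let $\alpha,\beta,\gamma$ be the
kernels of the endomorphisms that send the tuple of generators to
\begin{equation}\tag{$**$}
(x_0,x_1,\dots,x_m,x_0),\quad (x_0,x_0,x_2,x_2,\dots),\quad
(x_0,x_1,x_1,x_3,x_3,\dots),
\end{equation}
respectively. Then $x_0\rel\alpha x_{m+1}$ and
$x_0\rel\beta x_1\rel\gamma x_2\cdots x_{m+1}$. So (A$'$) gives a chain
\[
x_0=t_0\rel{\alpha\beta}t_1\rel{\alpha\gamma}t_2\ \cdots\ t_{k+1}=x_{m+1}.
\]
The relations $t_i\rel\alpha x_0$, $t_i\rel\beta t_{i+1}$ ($i$ even) and
$t_i\rel\gamma t_{i+1}$ ($i$ odd) are exactly the identities displayed in (B).

\subsection*{(B)$\Rightarrow$(A)}
Let $\alpha,\beta,\gamma$ be congruences of $\mathbf A\in\V$, with
$a_0\rel\alpha a_{m+1}$ and $a_0\rel\beta a_1\rel\gamma a_2\cdots a_{m+1}$.
Put $e_i=t_i(a_0,\dots,a_{m+1})$, so that $e_0=a_0$ and $e_{k+1}=a_{m+1}$.
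The tuple $(a_0,\dots,a_{m+1})$ is congruent modulo $\alpha$, $\beta$, $\gamma$,
respectively, to the three tuples $(**)$ evaluated at $x_j=a_j$. By (B), every
$e_i$ is therefore $\alpha$-related to $a_0$, and
$e_0\rel\beta e_1\rel\gamma e_2\cdots e_{k+1}$. Hence
$(a_0,a_{m+1})\in\alpha\beta\circ_{k+1}\alpha\gamma$.
This completes the proof of Theorem \ref{main}. \qed

\section{Remarks}

\subsection*{A version for a single algebra}
Lemma \ref{class} uses $(\mathrm D_{m,k})$ only in $\mathbf P$. So we have also
proved the following, with no hypothesis on the variety generated by $\mathbf A$.
\emph{If every subalgebra of $\mathbf A^{\ell+2}$ containing the constant tuples
satisfies $(\mathrm D_{m,k})$, then $\mathbf A$ satisfies
$(\mathrm D_{m\ell,k\ell})$.}
In particular, Corollary \ref{cor} holds for every class closed under
subalgebras and finite powers. Such a class need not contain the free algebra
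used in the proof through (B).

\subsection*{The reversed identity}
Suppose that the right-hand side of $(\mathrm D_{m,k})$ is replaced by
$\alpha\gamma\circ_{k+1}\alpha\beta$. Then the chain in Lemma \ref{class} starts
with $\rho$, so the new walk traverses its first path backwards. The same proof
gives $\alpha(R\circ_mR\cv)\subseteq\Theta\cv\circ_k\Theta$, the variant stated
in \cite[Section 3]{L}.

\subsection*{Zorn's lemma is inessential}
Given $a\rel\alpha c$, let $N$ be the set of elements $\alpha$-related to both
$a$ and $c$. Let $B$ be the set of elements $\alpha$-related to every element of
$N$. Then $a,c\in B\subseteq N$, so $B\times B\subseteq\alpha$. The proof of
Lemma \ref{block} works for this $B$ if the functions $f$ and $\iota$ are taken
with domain $N$.

\subsection*{Sources of the ideas}
Treating a relation as an algebra and using the kernels of its projections is a
standard device in the study of permutability; see, for example, \cite{CKP}.
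Auxiliary relations are also used in \cite{HR}. The idea of viewing tolerances
as images of congruences comes from \cite{CG,CCHL,CK}. Cz\'edli and Kiss
\cite{CK} showed that a whole tolerance need not be the image of a congruence
within the given variety, even when there is a majority term.
Lemma \ref{block} avoids this obstruction by lifting one block at a time.

\begin{thebibliography}{99}

\bibitem{CKP} A. Carboni, G. M. Kelly and M. C. Pedicchio,
\emph{Some remarks on Maltsev and Goursat categories},
Appl. Categ. Structures \textbf{1} (1993), 385--421.

\bibitem{CCHL} I. Chajda, G. Cz\'edli, R. Hala\v s and P. Lipparini,
\emph{Tolerances as images of congruences in varieties defined by linear
identities}, arXiv:1207.1733.

\bibitem{CG} G. Cz\'edli and G. Gr\"atzer,
\emph{Lattice tolerances and congruences},
Algebra Universalis \textbf{66} (2011), 5--6.

\bibitem{CH} G. Cz\'edli and E. K. Horv\'ath,
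\emph{Congruence distributivity and modularity permit tolerances},
Acta Univ. Palacki. Olomuc. Fac. Rerum Natur. Math. \textbf{41} (2002), 39--42.

\bibitem{CK} G. Cz\'edli and E. W. Kiss,
\emph{Varieties whose tolerances are homomorphic images of their congruences},
arXiv:1204.2228.

\bibitem{HR} M. Hoefnagel and D. Rodelo,
\emph{Categorical aspects of congruence distributivity}, arXiv:2401.05325.

\bibitem{J} B. J\'onsson,
\emph{Algebras whose congruence lattices are distributive},
Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{L} P. Lipparini,
\emph{On the J\'onsson distributivity spectrum}, arXiv:1702.05353.

\bibitem{L2} P. Lipparini,
\emph{Best values for the distributivity spectrum}, arXiv:2308.04532.

\bibitem{P} A. F. Pixley, \emph{Local Malcev conditions},
Canad. Math. Bull. \textbf{15} (1972), 559--568.

\bibitem{W} R. Wille, \emph{Kongruenzklassengeometrien},
Lecture Notes in Math. \textbf{113}, Springer, 1970.

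\end{thebibliography}

\end{document}
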